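\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\wt}{\widetilde}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{On the integral monodromy of a polynomial at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary complex polynomial, we express the geometric monodromy at infinity, its action on every integral homology group, and the Seifert form through the braid of critical values on a distant hyperplane. This extends to all polynomials the formula of Gusein-Zade, Luengo and Melle-Hern\'andez for the zeta-function of a Yomdin-at-infinity polynomial. The Seifert lattice is identified with an explicit sublattice of the Fermat lattice in two cases: when the highest form has isolated singularities and the lower terms are arbitrary, and when the highest form is arbitrary and the next one is transversal to it.
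\end{abstract}

\maketitle

\section*{\S1.- Introduction}

The idea of this paper is to read the monodromy at infinity of a polynomial on a hyperplane close to the infinite one, by exchanging the roles of the polynomial and of the equation of that hyperplane.

Let $P$ be a complex polynomial of degree $d\ge2$ in $n+1\ge2$ variables, with homogeneous parts $P_i$. For large $R$, it fibres the set $\{|P|=R\}$ over a circle. This is the \emph{fibration at infinity}. Let $X=\{P=R\}$ be its fibre, $h$ the monodromy operator on the integral homology of $X$, and
$$\zeta_P(t)=\prod_q\det\bigl(1-th\,|\,H_q(X;\C)\bigr)^{(-1)^q}.$$
The manifold $\{|P|\le R\}$ is contractible. Thus two disjoint $n$-cycles in its boundary have a linking number, the intersection number of chains which they bound.

\begin{definition}
The \emph{Seifert lattice} of $P$ is the group $H_n(X)$ with the form $S(a,b)=\lk(a,b^+)$, where $b^+$ is the cycle $b$ pushed to a nearby fibre in the direction of increasing $\arg P$.
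\end{definition}

\begin{remark}
Put $\Lambda=\Z[t,t^{-1}]$. A tilde will denote the infinite cyclic covering on which $\vartheta=\arg P$ is single-valued, and $t$ the deck transformation which increases $\vartheta$ by $2\pi$. It acts on $H_*(X)$ as $h^{-1}$. The sign $\doteq$ means equality up to a factor $\lambda t^m$, $\lambda\ne0$.
\end{remark}

In \cite{GLM}, Gusein-Zade, Luengo and Melle-Hern\'andez wrote $\zeta_P$ as a product of zeta-functions of meromorphic germs. They evaluated it for \emph{Yomdin-at-infinity} polynomials, i.e., for $P=P_d+P_{d-k}+\ldots$ such that $P_{d-k}$ does not vanish at the singular points $Q_i$ of $\{P_d=0\}\subset\CP^n$. Let $h_i$ be the monodromy operator on the Milnor lattice of $Q_i$ and let $\chi=\chi(\CP^n\setminus\{P_d=0\})$. Their Theorem 3 says that
\begin{equation}\label{glm}
\zeta_P(t)=(1-t^d)^{\chi}\prod_i\det(1-t^{d-k}h_i^k)^{(-1)^n}.
\end{equation}

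For $k=1$, the complex monodromy and the Hodge numbers were found in \cite{GN,GN3}. Jordan forms under Newton non-degeneracy conditions are given in \cite{MT,TT}, and a motivic Milnor fibre at infinity in \cite{MT,Ra}. Over $\Z$, there are general structure results \cite{NN,DN}, a Sebastiani--Thom formula \cite{Ne}, and an algorithm for tame polynomials in two variables \cite{Es}. The closest work to \S2 is that of Siersma and Tib\u ar \cite{ST}. Using the polar curve of a generic linear form, as in L\^e's carrousel \cite{Le}, they construct a geometric monodromy for any polynomial and obtain a formula for its zeta-function. Corollary 1 below is a global counterpart of Gabrielov's theorem \cite{Ga} on isolated singularities. Comparison with a polynomial whose highest form is non-singular is the method of \cite{ST2}.

We remove the hypothesis from \eqref{glm} and replace the zeta-function by the monodromy itself. Theorem 1 describes the geometric monodromy, the $\Lambda$-modules $H_q(X)$ and the Seifert form of \emph{every} polynomial. It assumes neither tameness nor isolated singularities. Corollary 2 is the resulting general form of \eqref{glm}. In this generality the answer is inductive in the number of variables. Theorems 2--4 give closed answers for two classes which include both families treated in \cite[\S3]{GLM}. In \S4 we show that these answers contain information which the complex monodromy does not.

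\section*{\S2.- Monodromy of a polynomial via a distant hyperplane section}

Let $\ell$ be a linear form which does not divide $P_d$. Put $\Phi=(\ell,P)$ and $U=\{|P|>R_0\}$, and let $(s,c)$ be the coordinates in the target of $\Phi$. We call $\ell$ \emph{admissible} if the following holds for large $R_0$.

\begin{itemize}
\item[(A1)] The map $\Phi|_U$ extends to a proper map from a Whitney stratified space to $\C\times\{|c|>R_0\}$. The set $U$ is an open stratum, and the extension is a submersion on the other strata.
\item[(A2)] The critical set $\Gamma$ of $\Phi|_U$ is a finite union of punctured discs along which $\ell$ and $P$ tend to infinity. Near each point of $\Gamma$ there are coordinates $(s,y')$ in which $\ell=s$ and $P=c_j(s)+s^df(y')$, where $f$ has an isolated critical point at $0$ and $f(0)=0$.
\end{itemize}

\begin{lemma}
A generic form $\ell$ is admissible. Moreover $\|z\|=O(|\ell(z)|)$ on $\Gamma$, and the points of $\Gamma$ are non-degenerate critical points of $P$ on the hyperplanes $\{\ell=s\}$.
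\end{lemma}

\begin{proof}
Let $\{x_\infty=0\}$ be the infinite hyperplane. Take a Whitney stratification of the closure of the graph of $P$ in $\CP^{n+1}\times\C$ in which the graph is one stratum. By Bertini's theorem, $\{\ell=0\}$ is transversal to the other strata $\Xi$. Multiply by the $s$-line and cut by the hypersurface $\ell=sx_\infty$. The intersection is transversal, and its strata are $\C^{n+1}$ and $(\Xi\cap\{\ell=0\})\times\C$. The function $c$ has finitely many critical values on $\Xi\cap\{\ell=0\}$. This gives (A1).

The set $\Gamma$ lies in the fibre over $\ell$ of the Gauss map $z\mapsto[dP(z)]\in\CP^n$. A generic fibre is empty or a smooth reduced curve. Take a smooth projective model of $\C^{n+1}$ on which $P$ and the Gauss map are morphisms. The poles of $P$ on a generic fibre are generic points of divisors which dominate $\CP^n$. Near such a point there are coordinates $(a_1,\ldots,a_n,\tau)$ in which $P=\tau^{-m}$ and $dP$ is proportional to $\ell_a=z_0+\sum a_iz_i$. Since $\partial P/\partial a_i=0$, one has $\ell_a(\partial z/\partial a_i)=0$, and therefore
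$$\frac{\partial}{\partial a_i}\,\ell_a(z(a,\tau))=z_i .$$
So the orders of the poles of $z_1,\ldots,z_n$, and hence of $z_0$, along $\tau=0$ do not exceed that of $\ell_a(z)$. This proves the estimate. In particular $\ell\to\infty$ on $\Gamma$, and $\Gamma$ is transversal to the hyperplanes $\{\ell=s\}$ if $R_0$ is large. As $\Gamma$ is reduced, this is the asserted non-degeneracy. The Morse lemma with a parameter now gives (A2).
\end{proof}

Fix an admissible form $\ell$. For large $R_0$ the discriminant $\Delta=\Phi(\Gamma)$ is smooth and consists of branches $c=c_j(s)\sim a_js^{r_j}$ with $r_j>0$. Near $\Delta$ consider the curves $(c-c_j(s))/s^d=\text{const}$. Their slope $d\log c/d\log s$ is close to $r_j$. Patching this slope with the constant $d$, we get a bounded smooth function $\kappa(s,c)$ such that $\operatorname{Re}\kappa\ge\kappa_0>0$ and $\kappa=d$ outside a thin neighbourhood of $\Delta$. It defines two vector fields:
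$$\xi:\ \dot s=s/\kappa,\ \ \dot c=c;\qquad\qquad \eta:\ \dot s=is,\ \ \dot c=i\kappa c .$$
We lift them to $U$ and keep their names. Near $\Gamma$ we lift them by $\dot y'=0$, and elsewhere we take controlled lifts \cite{Ma}, which exist by (A1). Their trajectories exist as long as their projections do. Also by (A1), $\Phi$ is a locally trivial fibration outside $\Delta$.

Choose $R_0<R\ll\rho\ll R_1$ so that the thin neighbourhood misses the sets $\{|s|\ge\rho,\,|c|\le R\}$ and $\{|s|\le\rho,\,|c|\ge R_1\}$. Put
$$X'=X\cap\{\ell=0\},\qquad Y=\{\ell=\rho,\ |P|>R\},\qquad Y^\infty=Y\cap\{|P|\ge R_1\}.$$
Then $X'$ is the generic fibre of $P'=P|_{\{\ell=0\}}$, and $H_*(\wt Y^\infty)=H_*(X')$ as $\Lambda$-modules. The function $w=\log P$ maps $\wt Y$ to a half-plane $\Pi$. It has isolated critical points and is trivial at infinity. Hence the only homology group of the pair $(\wt Y,\wt Y^\infty)$ is
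$$M=H_n(\wt Y,\wt Y^\infty).$$
This is a free $\Lambda$-module, generated by the thimbles of the points of $\Gamma\cap Y$. The boundary map $\partial:M\to H_{n-1}(X')$ sends a thimble to its vanishing cycle. Its kernel is $H_n(\wt Y)$, since $H_n(X')=0$.

Let $\varphi:\wt Y\to\wt Y$ be the flow of $\eta$ for time $2\pi$, with $\vartheta$ followed continuously. It commutes with $t$ and induces a $\Lambda$-linear automorphism $B$ of $M$. Let $\langle\,,\rangle$ be the intersection form on $H_n(\wt Y)$. The sum $\sum_{i\in\Z}\langle a,t^ib\rangle$ is an intersection number of two cycles in $\C^n$, so it vanishes. Put
\begin{equation}\label{sigma}
\sigma(a,b)=\omega\sum_{i\ge0}\langle a,t^ib\rangle=-\omega\sum_{i<0}\langle a,t^ib\rangle .
\end{equation}
Here $\omega=\pm1$ is an orientation sign which depends only on $n$; it is fixed in the proof below.

\begin{theorem}
Let $P$ be any polynomial and $\ell$ an admissible form.
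\begin{itemize}
\item[(a)] The manifold $X\setminus X'$ is diffeomorphic to the quotient $\wt Y/\varphi$. The transformation $t$ induces on it the inverse of the geometric monodromy.
\item[(b)] There are isomorphisms of $\Lambda$-modules
$$H_n(X)\cong\ker\partial\big/(1-B)M,\qquad H_{n-1}(X)\cong\operatorname{coker}\partial,$$
and $H_q(X)\cong H_q(X')$ for $q<n-1$. Moreover $\zeta_P\doteq\zeta_{P'}\cdot\det(1-B)^{(-1)^n}$.
\item[(c)] For $a,b\in\ker\partial$, the Seifert form is given by the finite sum
$$S(a,b)=\sum_{m\in\Z}\sigma(a,B^mb).$$
\end{itemize}
\end{theorem}

\begin{proof}
Put $E=\{|P|=R,\ |\ell|<\rho\}$, $E'=E\cap\{\ell=0\}$ and $\Sigma=\{|\ell|=\rho,\ |P|>R\}$. Since $\Phi$ is a fibration over $\{|s|\ge\rho,\,|c|=R\}$, the fibration at infinity is equivalent to its restriction to $E$. Along $\xi$, both $\log|\ell|$ and $\log|P|$ grow at rates between positive constants, and $\arg P$ is constant. So the trajectories of $\xi$ define a diffeomorphism $E\setminus E'\to\Sigma$ which preserves $\arg P$. We identify these two manifolds.

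(a) Along $\eta$ on $\wt\Sigma$, the function $\arg\ell$ grows at rate $1$, and $\vartheta$ grows at rate $\operatorname{Re}\kappa\ge\kappa_0$. Thus a trajectory meets $\wt Y$ in exactly one orbit of $\varphi$, and it meets $\{\vartheta=0\}\cong X\setminus X'$ in exactly one point. Both manifolds in (a) are therefore the space of trajectories. The map $t$ takes $\{\vartheta=0\}$ to $\{\vartheta=2\pi\}$, and returning along $\eta$ is the inverse monodromy.

(b) Put $\Sigma^\infty=\Sigma\cap\{|P|\ge R_1\}$ and $E^\infty=E'\cup\Sigma^\infty$. The flow of $\xi$ maps $E^\infty$ onto $\{|\ell|\le\rho,\ |P|=R_1\}$, which is the product of $E'$ and a disc. So the inclusions $E'\subset E^\infty\supset Y^\infty$ are homotopy equivalences, and by excision
$$H_*(X,X')=H_*(\wt E,\wt E^\infty)=H_*(\wt\Sigma,\wt\Sigma^\infty).$$
The last pair fibres over the circle $|s|=\rho$, with fibre $(\wt Y,\wt Y^\infty)$ and monodromy $\varphi$. Its Wang sequence is $\Lambda$-linear. It gives $H_n(X,X')=M/(1-B)M$, and $H_q(X,X')=0$ for $q\ne n,n+1$. The group $H_{n+1}(X,X')$ vanishes because $X$ and $X'$ are affine. Now (b) follows from the exact sequence of the pair $(X,X')$.

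(c) The backward flow of $\xi$ retracts $D=\{|\ell|\le\rho\}$ onto $D\cap\{|P|\le R\}$. Hence cycles of $E$ bound in the latter set. Attaching cylinders of trajectories, we see that linking numbers can be computed in $D$, for cycles in $\Sigma\subset\partial D$. In particular, cycles in two different hyperplanes $\{\ell=s\}$ are unlinked, since they bound in these hyperplanes. Orient $\Sigma$ so that $\lk(a,\partial\gamma)=a\cdot\gamma$ for chains $\gamma$ in $\Sigma$.

Let $a,b$ be compact $n$-cycles in $\wt\Sigma$ with disjoint projections $\bar a,\bar b$ to $\Sigma$. Put $\lk^\pm(a,b)=a\cdot\gamma^\pm$, where $\gamma^\pm$ is a locally finite chain with boundary $b$ on which $\vartheta$ is proper and tends to $\pm\infty$. The choice of $\gamma^\pm$ does not matter: the difference of two choices is a cycle, and the flow of $\eta$ moves $a$ off it. Consider the finite sum
$$I(a,b)=\lk(\bar a,\bar b)-\sum_{i\ge0}\lk^+(a,t^ib)-\sum_{i<0}\lk^-(a,t^ib).$$
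If a boundary $\partial\gamma$ is added to $b$, then $\lk(\bar a,\bar b)$ changes by $\sum_ia\cdot t^i\gamma$, and $\lk^\pm(a,t^ib)$ changes by $a\cdot t^i\gamma$. So $I$ is unchanged. The same holds for $a$, because moving $\partial$ from one argument to the other gives the same sign in $\lk$ and in $\lk^\pm$. Thus $I$ depends only on homology classes.

If $a\subset\{\vartheta=0\}$ and $b$ lies in a slightly higher level of $\vartheta$, all the terms but the first vanish. Hence $I=S$.

Now let $a,b\subset\wt Y$, and push $b$ along $\eta$ for a short time. Then the first term vanishes. Take for $\gamma^\pm$ the chains swept by $b$ in positive and in negative time; they carry opposite orientations. They cut $\wt Y$ along the cycles $\varphi^mb$, with $m\ge1$ and $m\le0$ respectively. Therefore, with a sign $\omega$ depending only on $n$,
$$I(a,b)=\omega\Bigl(\sum_{m\ge1,\ i\ge0}-\sum_{m\le0,\ i<0}\Bigr)\langle a,t^iB^mb\rangle .$$
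By \eqref{sigma}, this is the required formula.
\end{proof}

\begin{remark}
The matrix $B$ can be read from the braid of the values $c_j(s)$, $|s|=\rho$. Let $\ell$ be generic, and take thimbles over horizontal rays in $\Pi$. As $s$ turns, a thimble $T$ changes only when another critical value, with thimble $T'$, crosses its ray. By the Picard--Lefschetz formula, it is then replaced by $T\pm(\partial T\cdot\partial T')\,T'$. So $B$ is a product of elementary matrices and of a monomial matrix with entries $\pm t^m$. It is a twisted Burau matrix, in the spirit of \cite{Lo}.
\end{remark}

The quotient in Theorem 1 can be replaced by a subgroup. Take a ray $C=\{\operatorname{Im}w=\vartheta_0\}$ in $\Pi$ which contains no critical values. Let $\Pi^+$ and $\Pi^-$ be the closed parts of $\Pi$ above and below it, and let $M=M^+\oplus M^-$ be the corresponding decomposition. The map $\varphi$ covers a diffeomorphism of $\Pi$, also denoted by $\varphi$, which increases $\operatorname{Im}w$ by at least $2\pi\kappa_0$. We call $\Omega=\Pi^+\cap\varphi\Pi^-$ the \emph{window}, and write $\wt Y_\Omega$ for its preimage in $\wt Y$.

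\begin{corollary}
Put $W=M^+\cap BM^-$. Then $M=\bigoplus_{m\in\Z}B^mW$, and the Seifert lattice of $P$ is isomorphic to $H_n(\wt Y_\Omega)=W\cap\ker\partial$ with the form $\sigma$.
\end{corollary}

\begin{proof}
The curves $\varphi^mC$ cut $\Pi$ into the regions $\varphi^m\Omega$. Over each curve the pair $(\wt Y,\wt Y^\infty)$ is acyclic. So $M$ is the direct sum of the relative groups of these regions, and the group of $\Omega$ is $W$. Hence $W$ maps isomorphically onto $M/(1-B)M$. Let $a,b$ be cycles over the interior of $\Omega$. For $m\ge1$ and $i\ge0$, the cycle $t^i\varphi^mb$ lies over $\varphi\Pi^+$. For $m\le-1$ and $i<0$, it lies over $\Pi^-$. In both cases it misses $a$. By \eqref{sigma}, only the term $m=0$ remains in Theorem 1(c).
\end{proof}

Let us separate the contribution of the singularities of $P_d$. Choose coordinates with $\ell=z_0$, write $z=(s,sy)$, $u=1/s$, and put
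$$v=P/s^d=g_u(y),\qquad g_u(y)=\sum_i u^iP_{d-i}(1,y).$$
Assume that $\ell$ is generic for $P_d$ and that $y$ is bounded on $\Gamma$; by Lemma 1 this holds for generic $\ell$. Then $r_j\le d$, and each branch of $\Gamma$ tends to a critical point of $g_0$. We call a branch \emph{outer} if $r_j=d$, that is, if the limit critical value is not zero. The other branches are \emph{inner}. They tend to singular points of $\{P_d=0\}$.

Fix a small $\delta>0$, and take $\rho$ so large that $|v|<\delta/2$ on the inner branches and $|v|>2\delta$ on the outer ones. Let $M^{\rm out}\subset M$ be the relative group of the part $|v|\ge\delta$ of $\wt Y$. The flow of $\eta$ is given by $\dot v=i(\kappa-d)v$. For $|v|\ge\delta$, it moves only small discs around the non-zero critical values of $g_0$. So $B$ preserves $M^{\rm out}$. On the free module $M/M^{\rm out}$ we write $B=t^d\beta^{-1}$. Thus $\beta=\beta(t)$ is the monodromy of the inner thimbles of $g_u$ when $u$ turns once counterclockwise.

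\begin{corollary}
Let $P$ be any polynomial, and let $\beta_j$ be the matrix $\beta$ of its restriction to a generic linear subspace of dimension $j+1$. Then
$$\zeta_P(t)\doteq(1-t^d)^{\chi}\prod_{j=1}^n\det\bigl(t^d-\beta_j(t)\bigr)^{(-1)^j}.$$
\end{corollary}

\begin{proof}
By Lemma 1 for $P_d$, the critical points of $g_0$ with non-zero values are non-degenerate. Each is the limit of exactly one branch, and its local vanishing homology extends over the disc $|u|\le1/\rho$. The module $M^{\rm out}$ is generated by these groups, joined to infinity by fixed paths in the $v$-plane. Hence $B=t^d$ on $M^{\rm out}$, and this module has the same rank as the whole module $M$ of the form $P_d$. Theorem 1(b) gives
$$\zeta_P/\zeta_{P_d}\doteq(\zeta_{P'}/\zeta_{P'_d})\,\det(t^d-\beta)^{(-1)^n}.$$
In one variable the ratio equals $1$. Finally $\zeta_{P_d}=(1-t^d)^\chi$, since the monodromy of $P_d$ generates a free action of $\Z/d$ with quotient $\CP^n\setminus\{P_d=0\}$.
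\end{proof}

\section*{\S3.- Examples}

All non-singular forms of degree $d$ in $n+1$ variables have isomorphic Seifert lattices. This is the \emph{Fermat lattice}, of rank $(d-1)^{n+1}$; see \cite{Ph}.

\subsection*{3.1. Highest forms with isolated singularities}

Let $\{P_d=0\}$ have only isolated singular points $Q_i$. No condition is imposed on the lower terms. Let $\ell$ be admissible for $P$ and generic for $P_d$. Then all the polynomials $g_u$ have the same non-singular highest form. After adding a constant to $P$, we may assume that no critical value of $g_u$ vanishes identically in $u$. Put $g=g_{1/\rho}$. The form $A(s,sy)=s^dg(y)$ is non-singular and close to $P_d$. Let $F=\{A=1\}$, let $L=H_n(F)$ be the Fermat lattice, and let $h_F$ be its monodromy.

Put $\wt Z=\{(y,w):e^w=g(y)\}$. The map $(y,w)\mapsto e^{-w/d}(1,y)$ identifies $\wt Z/t^d$ with $F\setminus\{\ell=0\}$. After a real translation of $w$, the manifold $\wt Y$ is the part $|g|>R\rho^{-d}$ of $\wt Z$. We choose the ray $C$ so that it avoids all the critical values of $g$ and the small discs around the outer ones.

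Let $N$ be the part $0<|g|\le\delta$ of the union of Milnor balls at the points $Q_i$, and let $N_0$ be its part $|g|=\delta$. Cutting along the rays $t^mC$ gives
$$H_n(\wt N,\wt N_0)=\bigoplus_m t^mV=V\otimes\Lambda .$$
Here $V$ corresponds to the strip between $C$ and $tC$. The boundary map identifies $V$ with the direct sum of the Milnor lattices of the points $Q_i$, and sends $t^ma$ to $h_V^{-m}a$, where $h_V=\bigoplus h_i$. So $H_n(\wt N)=(1-th_V)(V\otimes\Lambda)$. The inclusion $\wt N/t^d\subset F$ and excision give two $\Lambda$-linear maps:
$$\iota:(1-th_V)(V\otimes\Lambda)\to L,\qquad L\to V\otimes\Lambda/(t^d-1).$$
We write the second one as $x\mapsto x(t)=\sum_{m=0}^{d-1}t^mx_m$, with $x_m\in V$.

The component $x_m$ has a simple meaning. The $n$-cells bounded by the vanishing cycles of $\{A=0\}$ near the points $Q_i$ lift to $d$ sheets of $F$, as locally finite cycles. Since the local Seifert forms are unimodular, $x_m=0$ if and only if $x$ has zero intersection with all the lifts in the $m$-th sheet.

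Let $V'\subset V$ be generated by the thimbles, in the slit annulus $R\rho^{-d}<|g|\le\delta$, of those critical values whose order in $u$ is less than $d$. Then $M/M^{\rm out}=V'\otimes\Lambda$. Both $V'$ and $\beta$ are direct sums over the points $Q_i$, and depend only on the germs of the family $g_u$ at these points. Put
$$W_0=\{a\in V'[t]:\ \beta a\text{ has no terms of degree}\ge d\}.$$

\begin{theorem}
Let $P$ be any polynomial whose highest form has isolated singularities. Its Seifert lattice is isomorphic to the sublattice
$$\{x\in L:\ x(t)\in W_0\}$$
of the Fermat lattice. The monodromy is given by
$$h^{-1}x=h_F^{-1}x+\iota\bigl((\beta^{-1}-1)a\bigr),$$
where $a$ is the unique element of $V'\otimes\Lambda$ with $t\,x(t)-(1-t^d\beta^{-1})a\in W_0$. Moreover $\zeta_P(t)\doteq(1-t^d)^\chi\det(t^d-\beta)^{(-1)^n}$.
\end{theorem}

\begin{proof}
The form $\ell$ is admissible for $A$, with $\kappa=d$ and $\varphi=t^d$. So the window of $A$ is the strip $\Omega_d$ between $C$ and $t^dC$. By Corollary 1, $L$ is $H_n(\wt Z_{\Omega_d})$ with the form $\sigma$.

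For $P$, the trajectories which start on $C$ with $|v|\ge\delta$ have $\kappa=d$. The others stay in $|v|<\delta$, where $0<\operatorname{Re}\kappa\le d$. Hence $\Omega\subset\Omega_d$, and the two windows coincide for $|v|\ge\delta$. Let $O$ be the preimage of this common part. The inclusion $\wt Y_\Omega\subset\wt Z_{\Omega_d}$ preserves $\sigma$ and maps the first of the following exact sequences to the second:
$$0\to H_n(O)\to H_n(\wt Y_\Omega)\to H_n(\wt Y_\Omega,O)\to H_{n-1}(O),$$
$$0\to H_n(O)\to L\to\textstyle\bigoplus_{m=0}^{d-1}t^mV\to H_{n-1}(O).$$
The cutting argument of Corollary 1 applies to $M/M^{\rm out}$ and gives
$$H_n(\wt Y_\Omega,O)=V'[t]\cap t^d\beta^{-1}\bigl(t^{-1}V'[t^{-1}]\bigr)=W_0,\qquad V'\otimes\Lambda=\bigoplus_mB^mW_0 .$$
The map between the third terms is the inclusion of $W_0$. This proves the first assertion, and also the existence and uniqueness of $a$.

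Let $x\in W\cap\ker\partial$. The class $h^{-1}x$ is represented in $W$ by $tx-(1-B)\hat a$ for a unique $\hat a\in M$, and the image of $\hat a$ in $M/M^{\rm out}$ is $a$. One has
$$(1-B)\hat a=(1-t^d)\hat a-t^d(t^{-d}B-1)\hat a ,$$
and the first term vanishes in $L$. The operator $t^{-d}B$ is the clockwise monodromy of the family $g_u$ over the circle $|u|=1/\rho$. Outside $N$, this family is trivial over the whole disc, by Ehresmann's theorem; the trivialization can be chosen to preserve the small and the large values of $g_u$. So the monodromy can be chosen to be the identity outside $\wt N$. Thus $(t^{-d}B-1)\hat a$ is the class of an absolute cycle in $\wt N$. Its image in $V\otimes\Lambda$ is $(\beta^{-1}-1)a$, which proves the formula for $h^{-1}$.

The last assertion follows from the proof of Corollary 2, since $P'_d$ is non-singular.
\end{proof}

\begin{remark}
Suppose that $g_u$ has a single critical value near $Q_i$, of order $q$ in $u$. This is always so when $Q_i$ is a node. If $q\ge d$, the summand $V_i'$ is zero. If $q<d$, then $V'_i=V_i$, and the radial ray from the critical value turns $q$ times, so $\beta V_i=t^qV_i$. The family $\wt N_0$ extends over the $u$-disc, so $\beta$ preserves boundaries. Therefore $\beta=(th_i)^q$ on $V_i$. In both cases, the condition at $Q_i$ is the vanishing of the last $\min(q,d)$ components of $x$ at this point.
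\end{remark}

\subsection*{3.2. Yomdin-at-infinity polynomials}

Let $P=P_d+P_e+\ldots$, where $e=d-k$ and $0<k<d$. Consider the following condition.

\begin{itemize}
\item[$(*)$] If $z\ne0$ and $dP_d(z)=0$, then $dP_e(z)$ is not a limit of covectors $\lambda_\nu\,dP_d(z_\nu)$ with $z_\nu\to z$ and $\lambda_\nu\in\C$.
\end{itemize}

Fix a conical stratification of $\{P_d=0\}\setminus\{0\}$ which satisfies Thom's condition for $P_d$ \cite{Hi}. The limits in $(*)$ vanish on the tangent spaces of the strata. By Euler's formula, $(*)$ holds wherever $P_e(z)\ne0$. So it holds for Yomdin-at-infinity polynomials and, for arbitrary $P_d$, whenever $\{P_e=0\}$ is transversal to the singular strata. This includes the polynomials of \cite[3.2]{GLM}. Recall that $P$ is \emph{tame} if $\|dP\|$ is bounded away from zero outside a compact set \cite{Br}.

\begin{lemma}
A polynomial satisfying $(*)$ is tame. Its fibration at infinity and its Seifert lattice depend only on $P_d$ and $k$.
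\end{lemma}

\begin{proof}
The condition is Zariski open in $P_e$. So two such polynomials are joined by a smooth path $P^\tau$ of them. Uniformly in $\tau$, one has $\|dP^\tau(z)\|\ge\text{const}\cdot\|z\|^{e-1}$ for large $z$. Indeed, otherwise there is a sequence $z_\nu\to\infty$ such that $\|z_\nu\|^kdP_d+dP_e^{\tau_\nu}$, taken at $z_\nu/\|z_\nu\|$, tends to zero, contrary to $(*)$. This gives tameness. Since $\partial_\tau P^\tau=O(\|z\|^e)$, the shortest solution of $dP^\tau(\dot z)=-\partial_\tau P^\tau$ is $O(\|z\|)$. Cut it off inside a ball and integrate. The resulting isotopy of $\C^{n+1}$ preserves the values of $P^\tau$ on $\{|P^\tau|\ge R\}$.
\end{proof}

Thus a Yomdin-at-infinity polynomial can be replaced by $P_d+\ell^e$, with $\ell$ generic for $P_d$. This polynomial equals $s^e+s^dg_0(y)$, so $\ell$ is admissible for it. Here $g_u=g_0+u^k$ and $A=P_d+\rho^{-k}\ell^d$. By Remark 3, $V'=V$ and $\beta=(th_V)^k$. So $W_0$ consists of the polynomials of degree less than $e$, and the element $a$ of Theorem 2 is $-h_V^kx_{e-1}$. We obtain

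\begin{theorem}
The Seifert lattice of a Yomdin-at-infinity polynomial $P_d+P_{d-k}+\ldots$ is the sublattice
$$\{x\in L:\ x_{d-k}=x_{d-k+1}=\ldots=x_{d-1}=0\}$$
of the Fermat lattice. Its monodromy is given by
$$h^{-1}x=h_F^{-1}x+\iota\bigl((h_V^k-t^{-k})\,x_{d-k-1}\bigr).$$
\end{theorem}

Since $\det(t^d-t^kh_V^k)\doteq\det(1-t^{d-k}h_V^k)$, the last assertion of Theorem 2 recovers \eqref{glm}.

\subsection*{3.3. Highest forms with arbitrary singularities}

Now let $P_d$ be arbitrary and let $P$ satisfy $(*)$. Choose forms $G$ and $H$ of degrees $e$ and $d$, and put $A=P_d+\varepsilon H$, $F=\{A=1\}$, $L=H_n(F)$. We take $G$ and $H$ generic in the following sense:

\begin{enumerate}
\item $\{G=0\}$ is non-singular and transversal to the strata of $\{P_d=0\}$;
\item $\{H=0\}$ is transversal to the intersections of these strata with $\{G=0\}$;
\item for small $\varepsilon>0$, $\{A=0\}$ is non-singular and transversal to $\{G=0\}$.
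\end{enumerate}

By (3), the maps $(A,G)$ and $A+G$ are trivial at infinity. The critical values of $G|_F$ are algebraic functions of $\varepsilon$. As $\varepsilon\to0$, each of them has a finite limit or tends to infinity with a limit direction. Take a truncated sector
$$\mathcal S=\{b\in\C:\ |b|\ge b_0,\ |\arg b-\alpha|\le\pi k/d\}$$
such that $b_0>0$ exceeds the moduli of the finite limits and neither side has a limit direction.

\begin{theorem}
For small $\varepsilon>0$, the Seifert lattice of $P$ is isomorphic to the sublattice of $L$ formed by the classes of the cycles which avoid $G^{-1}(\mathcal S)$.
\end{theorem}

\begin{proof}
Multiplying $G$ by a constant, we may assume that $\alpha=\pi$. By Lemma 2, we may assume that $P=P_d+G$. Put $P^\varepsilon=A+G$ and $X^\varepsilon=\{P^\varepsilon=R\}$.

Let $z_\nu\to\infty$ be critical points of $P^{\varepsilon_\nu}$, where $\varepsilon_\nu\to0$ and $z_\nu/\|z_\nu\|\to z$. Then $dP_d(z)=0$. By Thom's condition, a non-trivial combination $\lambda\,dH+\mu\,dG$ vanishes on the tangent space of the stratum at $z$. If $G(z)=0$, Euler's formula gives $\lambda H(z)=0$, which contradicts (1) or (2). So $G(z)\ne0$. Again by Euler's formula, $P^{\varepsilon_\nu}(z_\nu)=\frac kdG(z_\nu)$, and this tends to infinity.

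Since $P$ is tame, $H_n(X)$ is the direct sum of the Milnor lattices of its critical points \cite{Br}. The same holds for $P^\varepsilon$. By the preceding paragraph, the critical points of $P^\varepsilon$ with bounded values are exactly those which converge to critical points of $P$. So moving compact cycles from $X$ to $X^\varepsilon$ identifies $H_n(X)$ with
$$K=\ker\bigl(H_n(X^\varepsilon)\to H_n(\{|P^\varepsilon|\le R\})\bigr).$$
The bounding chains move with the cycles, so linking numbers are preserved.

Take $R_2$ large and independent of $\varepsilon$. We claim that $K$ is the image of $H_n(X^\varepsilon\cap\{|G|\le R_2\})$. It is contained in this image, because it comes from a fixed compact set. Conversely, $X^\varepsilon\cap\{|G|\le R_2\}$ lies in the star-shaped set $\{|A|\le R_2+R,\ |G|\le R_2\}$. This set lies in $\{|P^\varepsilon|\le2R_2+R\}$, which retracts onto $\{|P^\varepsilon|\le R\}$ for small $\varepsilon$. The claim follows.

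It remains to pass from $X^\varepsilon$ to $F$. Let $c\ge R$, and put $\tau=G/c$ on $\{P^\varepsilon=c\}$. For $\tau\notin[1,\infty)$, the map $z\mapsto A(z)^{-1/d}z$ takes this fibre to $F$, and the new value of $G$ is $c^{k/d}f(\tau)$, where
$$f(\tau)=\tau(1-\tau)^{-e/d},\qquad f'(\tau)=(1-\tau)^{-e/d-1}(1-k\tau/d).$$
This is a Schwarz--Christoffel map. It sends $(-\infty,1)$ onto the real line and folds each side of the slit $[1,\infty)$ at $\tau=d/k$. So it maps $\C\setminus[1,\infty)$ conformally onto the complement of two rays with arguments $\pm\pi e/d$. For large $R$, the rescaled rays lie on the sides of $\mathcal S$, and contain no critical values of $G|_F$. The critical set of $(A,G)$ is a cone and misses $\{A=0,\ G\ne0\}$. So there are no critical points of $(A,G)$ over the slit either. In particular $c$ is a regular value of $P^\varepsilon$, since at its critical points $\tau=d/k$.

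Removing the preimages of the slit and of the rays therefore does not change the homology, and we get isomorphisms $H_n(\{P^\varepsilon=c\})\to L$. The maps depend continuously on $c$ and, after rescaling, tend to the identity of $F$ as $c\to\infty$. So they induce the transport along $[R,\infty]$, which takes the linking form of $K$ to the restriction of the Seifert form of $L$.

For $c=R$, the part $|G|\le R_2$ goes to $F\setminus G^{-1}(\mathcal S')$, where $\mathcal S'$ consists of the two rays and the image of $\{|\tau|>R_2/R\}$. For large $R_2$, the set $\mathcal S'$ lies in $\mathcal S$ and the difference is bounded. For small $\varepsilon$ the difference contains no critical values of $G|_F$. So $\mathcal S'$ can be replaced by $\mathcal S$.
\end{proof}

\section*{\S4.- On the link at infinity}

For a tame polynomial, $P/|P|$ defines a fibred link in a large sphere. Milnor's vector field, which pushes $\{|P|=R\}$ out to the sphere, identifies this fibration with the fibration at infinity \cite{NZ}. So $S$ is the Seifert form of the link; it is unimodular and determines $h$. The fibre is a Stein domain with the homotopy type of a bouquet of $n$-spheres \cite{Br}. For $n\ge3$, such fibred links are classified up to isotopy by their Seifert forms \cite{Du,Ka}. This gives

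\begin{corollary}
Two polynomials in the same $n+1\ge4$ variables which satisfy $(*)$ have isotopic fibred links at infinity if and only if the lattices of Theorem 4 (or of Theorem 3, in the Yomdin case) are isometric.
\end{corollary}

These lattices are not determined by the local types of the singularities together with the complex monodromy. We show this with Galois conjugate polynomials. Conjugate tame polynomials in two variables were distinguished in \cite{Es} by their full monodromy representations; here the difference is already seen at infinity.

\begin{example}
Arima and Shimada \cite{AS} give two conjugate plane sextics $\{f_\pm=0\}$ over $\mathbb Q(\sqrt5)$ with singularities $A_{10}+A_9$. The K3 surfaces which resolve the corresponding double planes have the transcendental lattices
$$T_+=\begin{pmatrix}2&1\\1&28\end{pmatrix},\qquad T_-=\begin{pmatrix}8&3\\3&8\end{pmatrix}.$$
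Put $P_\pm=f_\pm+\ell^5$, with $\ell$ generic and rational. These are conjugate Yomdin-at-infinity polynomials with $k=1$. Their complex monodromies are isomorphic by \cite{GN}, since the local types and the equivariant defects used there are invariant under conjugation. We claim that $\ker(h+1)\subset H_2(X)$, with the intersection form, is $T_\pm$ with its form multiplied by $12$.

The number $-1$ is not an eigenvalue of $h_V$. So $t+1$ is injective on $V\otimes\Lambda/(1-t^5h_V^{-1})$, and an element of $\ker(h+1)$ has zero components. By Theorem 3,
$$\ker(h+1)=\{x\in L:\ h_Fx=-x,\ x_0=0\}.$$
The quotient of $F$ by $\Z/3$ is the complement $\mathcal K^\circ$ of the branch curve in the smooth double plane $\mathcal K$ branched along $\{A=0\}$. Up to homotopy, $F$ is a two-dimensional complex with a free action of $\Z/6$. So the transfer identifies $\ker(h_F+1)$ with the anti-invariant part $J$ of $H_2(\mathcal K^\circ)$, and multiplies the form by $3$.

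The map $H_2(\mathcal K^\circ)\to H_2(\mathcal K)$ has as image the anti-invariant lattice $H^-$, and its kernel consists of invariant tubes. So $J$ embeds in $H^-$ and contains $2H^-$. Modulo $2$, a cycle of $J$ is the transfer of a cycle of the plane. Hence its intersection numbers with $H^-$ are even.

The condition $x_0=0$ means that $x$ is orthogonal to the vanishing cycles of the double plane. The singularities are simple, and their total Milnor number is $19$. So the orthogonal complement of these cycles in $H^-$ is $T_\pm$. Thus $2T_\pm\subset J\cap T_\pm\subset T_\pm\cap2T_\pm^\vee$. The last group equals $2T_\pm$, because $\det T_\pm=55$ is odd. This proves the claim.

Both lattices $\ker(h+1)$ are positive definite, with minima $24$ and $96$. Therefore the fibrations at infinity of $P_+$ and $P_-$ are not topologically equivalent.
\end{example}

\end{document}
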